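\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\G}{\mathsf{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ta}{\tilde\alpha}

\title{Minimal immersions, cyclic orders and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutillier, Cimasoni and de Tili\`ere proved that a bipartite planar graph $\G$ has a
minimal immersion exactly when it is minimal. They described the space $Y_\G$ of these
immersions by local conditions, identified it with the space $X_\G$ of globally monotone
angle maps when $\G$ is periodic, and asked whether periodicity is needed. We give a global
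description of $Y_\G$ for every minimal graph, and show that some minimal immersion always
embeds the dual graph in the plane. We then prove that $X_\G=Y_\G$ if and only if all
minimal immersions do so. This holds for all bipartite isoradial graphs, and more generally
whenever the discrete Abel map is proper. It fails for an explicit graph of bounded degree
in which any two train-tracks cross at most twice.
\end{abstract}

\section{Introduction}

An isoradial embedding of a planar graph $\G$ is built by gluing unit rhombi, one for each
edge. The rhombi line up along curves called \emph{train-tracks}, and the embedding is
encoded by one angle for each train-track. Throughout this paper, $\G$ is infinite and all
its faces are bounded. Kenyon and Schlenker~\cite{KS} showed that an isoradial embedding
exists precisely when the train-tracks are simple, non-closed, and cross pairwise at most
once. They also proved a local-to-global principle~\cite[Theorem~4.1]{KS}: if the angles of
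the rhombi add up to $2\pi$ around each of their vertices, then no two rhombi overlap.

For bipartite graphs, Boutillier, Cimasoni and de Tili\`ere~\cite{BCdT} allowed the rhombi
to fold, with angles in $(0,2\pi)$, and called the result a \emph{minimal immersion}. By
their main theorem on this subject~\cite[Theorems~1 and~23]{BCdT}, such an immersion exists
exactly when $\G$ is \emph{minimal} in the sense of~\cite{Thu,GK}. The space $Y_\G$ of
minimal immersions is then cut out by monotonicity conditions at the vertices and faces.

Two global questions remain. The first concerns the angles. The set $\T$ of oriented
train-tracks is cyclically ordered by the way they leave for infinity, and the restriction
of this order to pairwise non-parallel triples is called the \emph{global cyclic order}.
Let $X_\G$ be the set of angle maps that respect it and give distinct angles to non-parallel
train-tracks. This is the parameter space used in~\cite{BCdT1,BCdTg} to solve the dimer
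model with Fock's weights~\cite{Fock}. It is shown in~\cite{BCdT} that $X_\G\subset Y_\G$,
with equality for $\ZZ^2$-periodic graphs. Equality in general is left open in Section~4.3
of that paper, and Section~2.3 asks whether the local cyclic orders determine the global
one. To our knowledge both problems are still open; recent work such as~\cite{Ich} quotes
the equality in the periodic case only.

The second question concerns overlaps. A minimal immersion draws each face of the dual
graph $\G^*$ as a convex polygon, and these polygons fit together
locally~\cite[Section~4.1]{BCdT}. We call the immersion \emph{embedded} if the surface they
form maps injectively to the plane. Do embedded immersions exist, and is every immersion
embedded, as in the setting of Kenyon and Schlenker?

We answer both questions. A \emph{chain} from $s\in\T$ to $t\in\T$ is a cyclically ordered
sequence of distinct train-tracks $s=u_0,u_1,\dots,u_k=t$, each of which crosses the next.
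Two distinct train-tracks are \emph{linked} if there is a chain from each to the other. Our
first result strengthens both halves of~\cite[Theorem~1]{BCdT} with no additional
hypothesis, see Theorems~\ref{thm:space} and~\ref{thm:emb}.

\begin{thm}\label{thm:1}
Every minimal graph has an embedded minimal immersion. Moreover, an angle map on a minimal
graph defines a minimal immersion if and only if it gives distinct angles to linked
train-tracks and preserves the cyclic order of every pairwise linked triple.
\end{thm}

The second result shows that the equality $X_\G=Y_\G$ is equivalent to the local-to-global
principle. Call $\G$ \emph{proper} if, for every face $f_0$ and every $N$, only finitely
many faces are separated from $f_0$ by at most $N$ train-tracks. In other words, the
discrete Abel map of~\cite{Fock} is proper for the $\ell^1$ norm.

\begin{thm}\label{thm:2}
For a minimal graph $\G$, the following are equivalent:
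\begin{enumerate}
\item[(a)] $X_\G=Y_\G$;
\item[(b)] every minimal immersion of $\G$ is embedded;
\item[(c)] any two non-parallel train-tracks are linked.
\end{enumerate}
These conditions hold if $\G$ is proper. In particular, they hold if $\G$ has an isoradial
embedding, if it is $\ZZ^2$-periodic, or if it has one minimal immersion whose rhombus
angles are bounded away from $0$.
\end{thm}

Properness is only claimed to be sufficient. Some hypothesis is needed, however, and the
isoradial case is sharp in terms of the number of crossings.

\begin{thm}\label{thm:3}
There is a minimal graph $\G$ with $X_\G\neq Y_\G$ whose vertices have degree $3$, $4$
or~$5$, whose faces have degree $4$ or $6$, and whose train-tracks cross pairwise at most
twice. Its local cyclic orders do not determine its global cyclic order, and some of its
minimal immersions are not embedded.
\end{thm}

Several of our tools have antecedents. Proving injectivity by summing over separating
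train-tracks is the method of~\cite{KS}, where the action of circle homeomorphisms on
angle maps also appears. For finite reduced plabic graphs in a disc, Oh, Postnikov and
Speyer~\cite{OPS} proved that the face labels are weakly separated (see also~\cite{Scott})
and that the resulting plabic tiling is embedded. Proposition~\ref{prop:sep} and
Theorem~\ref{thm:emb} are the analogues for infinite graphs. They do not follow directly by
exhaustion, since a train-track may leave a disc and return. A separation property of the
same kind, for the zeros and poles of discrete exponentials, is established
in~\cite[Section~3]{BCdT1}; we give a direct proof of the version that we need. The
inequalities of Lemma~\ref{lem:lift} are modelled on the admissibility condition of
Galashin~\cite{Gal} for finite graphs. Embeddings of periodic dual graphs are obtained
in~\cite{KLRR}. Finally, applying a Gauss--Bonnet formula to a convex polygon is the idea
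behind~\cite[Corollary~29]{BCdT}; what is new in Proposition~\ref{prop:proper} is the
construction of the polygon without periodicity.

The plan is the following.
\begin{itemize}
\item Section~\ref{sec:tt} is topological. It introduces a local move and proves the
separation property.
\item Section~\ref{sec:space} describes the space $Y_\G$ and treats proper graphs.
\item Section~\ref{sec:emb} studies embedded immersions, completes the proofs of
Theorems~\ref{thm:1} and~\ref{thm:2}, and constructs the graph of Theorem~\ref{thm:3}.
\end{itemize}

\section{Train-tracks of minimal graphs}\label{sec:tt}

No angles appear in this section. We fix notation and prove the topological statements on
which the rest of the paper relies.

\subsection{General definitions}

Let $\G$ be a bipartite graph embedded in the plane, such that every face is a bounded disc
and every compact set meets finitely many edges. Its \emph{train-tracks} are the curves
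that go straight through each vertex of the medial graph. Two strands cross transversally
on each edge $e$ of $\G$, there are no other crossings, and we also write $e$ for this
crossing. Train-tracks are oriented with white vertices on their left and black vertices on
their right. They form a countable set $\T$. The graph is \emph{minimal} if no train-track
crosses itself and
\begin{equation}\label{eq:M}
\text{any two train-tracks run through their common points in opposite orders.}\tag{M}
\end{equation}
We assume from now on that $\G$ is minimal. Then no train-track is
closed~\cite[Section~2.3]{BCdT}, so each $t\in\T$ is a properly embedded line. We write
$L(t)$ and $R(t)$ for its open left and right sides.

The components of the complement of the train-tracks are called \emph{cells}. There is one
for each vertex and one for each face of $\G$, and we denote them by the same letters. The
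sides of a vertex cell $v$ belong to distinct train-tracks~\cite[Lemma~8]{BCdT}, which form
a set $\T(v)$. At a crossing $e$, the quadrant on the left of both train-tracks lies in a
white cell, the quadrant on the right of both lies in a black cell, and the other two lie
in face cells. Name these train-tracks $t_1(e)$ and $t_2(e)$, so that the second crosses
the first from right to left. Going counterclockwise around a vertex cell, one passes from
$t_1(e)$ to $t_2(e)$ at each corner $e$. Around a face cell, one passes from $t_2(e)$ to
$t_1(e)$.

For a cell $x$, let $r_t(x)$ be $1$ if $x\subset R(t)$ and $0$ otherwise. Crossing a
train-track from left to right leads from a white cell to a face, or from a face to a black
cell. Hence, for any two faces,
\begin{equation}\label{eq:balance}
\sum_{t\in\T}\bigl(r_t(f)-r_t(f')\bigr)=0,
\end{equation}
where only finitely many terms are non-zero.

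Two disjoint train-tracks are \emph{parallel} if their left sides are nested. Otherwise
they are \emph{anti-parallel}: each lies on the left of the other, or each lies on the
right of the other. Thus $s$ and $t$ are non-parallel, that is, intersecting or
anti-parallel, if and only if
\begin{equation}\label{eq:nonpar}
R(s)\cap L(t)\neq\emptyset\quad\text{and}\quad L(s)\cap R(t)\neq\emptyset .
\end{equation}

By~\eqref{eq:M}, the forward rays of two train-tracks are eventually disjoint. The
counterclockwise order of these rays at infinity is therefore a total cyclic order on $\T$.
We write $[s,t,u]$ when $s,t,u$ occur in this order. The global cyclic order
of~\cite[Definition~6]{BCdT} is its restriction to pairwise non-parallel triples.

\subsection{Pinching a vertex}

Let $v$ be a vertex and let $s,t\in\T(v)$ be distinct. Join the two corresponding sides of
the cell $v$ by an arc inside it, and push $s$ and $t$ towards each other along this arc
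until they cross twice. We call this \emph{pinching $s$ and $t$ at $v$}. On the graph, it
is the usual move that splits $v$ into two vertices joined through a $2$-valent vertex. The
cell of that $2$-valent vertex lies on the side opposite to $v$ for $s$ and $t$, and on the
same side as $v$ for every other train-track. Nothing changes outside the closed cell $v$.

\begin{lem}\label{lem:pinch}
Pinching preserves minimality.
\end{lem}

\begin{proof}
For $u\in\T(v)$, let $u^+$ be the forward ray of $u$ from the corner where it leaves the
closed cell $v$. It does not meet this closed cell again. Two cyclically consecutive rays
are disjoint, by~\eqref{eq:M} applied to the common corner of the two sides. Lift all these
rays to the universal cover of $\RR^2\setminus v$, a half-plane. Each lift separates the
half-plane, and each is disjoint from the next one, so they are pairwise disjoint. Hence
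the rays $u^+$ are pairwise disjoint, and the same holds for the backward rays.

It follows that every old crossing of $s$ and $t$ comes before the pinch on one of them and
after it on the other. The two new crossings are met in opposite orders, because the
boundary of $v$ is coherently oriented. So~\eqref{eq:M} still holds.
\end{proof}

\subsection{Train-tracks separating two points}

We start with two lemmas that locate a third train-track with respect to a given pair.

\begin{lem}\label{lem:strip}
Let $s,t$ be parallel with $L(t)\subset L(s)$, and suppose that $[s,u,t]$. Then
\[
s\cup R(s)\subset R(u)\quad\text{or}\quad t\cup L(t)\subset L(u).
\]
\end{lem}

\begin{proof}
We may take $s=\RR\times\{0\}$ and $t=\RR\times\{1\}$, both heading east. The hypothesis
says that $u$ eventually stays in the strip between them and leaves by its east end.

Suppose that $u$ meets neither $s$ nor $t$. If it comes from the west end, both inclusions
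hold. If it comes from the east end, the two closed half-planes outside the strip lie on
the same side of $u$, so one of the inclusions holds.

Otherwise, let $y$ be the last point of $u$ on $s\cup t$. By symmetry, assume $y\in t$. Let
$\Lambda$ be the oriented line that follows $t$ up to $y$ and then follows $u$. The part of
$u$ before $y$ avoids $\Lambda$ by~\eqref{eq:M}, and reaches $y$ from above, so it lies on
the left of $\Lambda$. Thus the right side of $\Lambda$ is disjoint from $u$, and is
contained in $R(u)$. It contains $s\cup R(s)$.
\end{proof}

Now let $a$ and $c$ be intersecting train-tracks. By~\eqref{eq:M}, two crossings that are
consecutive on $a$ are consecutive on $c$. The two arcs between them bound an open disc.
The remaining four rays avoid this disc, since they are unbounded and do not meet its
boundary again. If there is a first crossing on $a$, then the backward ray of $a$ and the
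forward ray of $c$ from it bound an unbounded region disjoint from $a\cup c$. There is a
similar region after a last crossing. We call all these regions \emph{lenses}.

The lenses occupy the two vertex quadrants at every crossing of $a$ and $c$. They are
therefore exactly the components of $L(a)\cap L(c)$, the \emph{left lenses}, and of
$R(a)\cap R(c)$, the \emph{right lenses}. They are linearly ordered along $a$, with
consecutive lenses sharing a corner, and their order along $c$ is the reverse one.

\begin{lem}\label{lem:lens}
Let $D$ be a right lens whose side on $a$ ends at a crossing $e$. If a third train-track
$b$ satisfies $e\in R(b)$ and $D\cap L(b)\neq\emptyset$, then $[a,b,c]$.
\end{lem}

\begin{proof}
Let $a^\pm$ and $c^\pm$ be the forward and backward rays from $e$. The sides of $D$ are
$\sigma_a\subset a^-$ and $\sigma_c\subset c^+$. By~\eqref{eq:M}, $\Lambda=a^+\cup c^+$ is
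a properly embedded line. Near $e$ we may picture $a$ heading east, $c$ heading south, and
$D$ as the south-west quadrant. So $D$ lies in the side of $\Lambda$ that is swept
counterclockwise from $a^+$ to $c^+$. It suffices to find a forward ray of $b$ that starts
in $D$ and avoids $\Lambda$.

Suppose that $b$ meets $\sigma_c$, and let $y$ be the intersection closest to $e$ along
$c$. At $y$, the train-track $c$ passes from $R(b)$ to $L(b)$, so $b$ passes from $L(c)$ to
$R(c)$ and enters $D$. By~\eqref{eq:M} and the choice of $y$, it never meets $c^+$ again.
It can then leave $D$ only through $\sigma_a$, after which it cannot meet $a^+$,
by~\eqref{eq:M}. The part of $b$ after $y$ is the required ray.

Suppose now that $b$ avoids $\sigma_c$. It meets $D$, because $D$ meets both of its sides.
If it also avoids $\sigma_a$, then $b\subset D$ and we are done. Otherwise, let $y$ be its
intersection with $\sigma_a$ closest to $e$ along $a$. At $y$, the train-track $a$ passes
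from $L(b)$ to $R(b)$, so $b$ leaves $D$. By~\eqref{eq:M}, it has not met $\sigma_a$
earlier, so all of $b$ before $y$ lies in $D$. Thus $D$ is unbounded, $\sigma_c=c^+$, and
$b$ avoids $c^+$. It avoids $a^+$ as well: before $y$ it is in $D$, and after $y$ we
apply~\eqref{eq:M}.
\end{proof}

\begin{prop}\label{prop:sep}
Let $p,q$ be points lying on no train-track, and set
\[
A=\{t: p\in R(t),\ q\in L(t)\},\qquad B=\{t: p\in L(t),\ q\in R(t)\}.
\]
There are no four cyclically ordered train-tracks $a,b,c,d$ with $a,c\in A$ and $b,d\in B$.
In other words, the finite sets $A$ and $B$ lie in disjoint arcs of $\T$.
\end{prop}

\begin{proof}
Fix distinct $a,c\in A$. We show that the cyclic order of $a,b,c$ does not depend on
$b\in B$.

If $a$ and $c$ are disjoint, they are parallel, since their right sides meet and their left
sides meet. Say $L(c)\subset L(a)$. If $[a,b,c]$ held, Lemma~\ref{lem:strip} would give
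$p\in R(b)$ or $q\in L(b)$. Hence $[c,b,a]$ for all $b\in B$.

If $a$ and $c$ intersect, then $p$ lies in a right lens and $q$ in a left lens. Exchanging
$a$ and $c$ if necessary, assume that the lens of $p$ comes first along $a$. Let
$e_1,\dots,e_m$ be the crossings between the two lenses, in order, and let $b\in B$. No
term of the sequence $p,e_1,\dots,e_m,q$ lies on $b$. The first is in $L(b)$ and the last
in $R(b)$, so there are consecutive terms $x\in L(b)$ and $y\in R(b)$. They lie in the
closure of one lens $D$, which therefore meets both sides of $b$.

If $D$ is a right lens, then $y\ne q$, so the side of $D$ on $a$ ends at $y$, and
Lemma~\ref{lem:lens} gives $[a,b,c]$. If $D$ is a left lens, then $x\neq p$, so the side of
$D$ on $c$ ends at $x$. Reflect the plane, which exchanges left and right, and apply
Lemma~\ref{lem:lens} with $a$ and $c$ exchanged. We get $[c,b,a]$ in the reflected plane,
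which is again $[a,b,c]$ in the original one.
\end{proof}

\section{The space of minimal immersions}\label{sec:space}

We first recall what we need from~\cite{BCdT}. The description of $Y_\G$ is stated in
Section~\ref{sub:statement} and proved in Section~\ref{sub:proof}. Proper graphs are the
subject of Section~\ref{sub:proper}.

\subsection{Definitions}

An \emph{angle map} is a map $\alpha\colon\T\to\RR/2\pi\ZZ$. The \emph{rhombus angle}
$\theta_e$ is the representative of $\alpha(t_2(e))-\alpha(t_1(e))$ in $[0,2\pi)$. The map
$\alpha$ is a \emph{minimal immersion} if no $\theta_e$ vanishes and
\begin{equation}\label{eq:flat}
\sum_{e\sim v}\theta_e=2\pi,\qquad \sum_{e\sim f}(\pi-\theta_e)=2\pi
\end{equation}
for all vertices $v$ and faces $f$, the sums being over the corners of the cell. Let $Y_\G$
be the set of minimal immersions. Let $X_\G$ be the set of angle maps that give distinct
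angles to non-parallel train-tracks and preserve the cyclic order of pairwise non-parallel
triples. We use three results of~\cite{BCdT}.
\begin{itemize}
\item[(F1)] \cite[Lemma~26]{BCdT}. An angle map is in $Y_\G$ if and only if it is monotone
and injective on the cyclic sequence of sides of each vertex cell, and monotone and
non-constant on the two cyclic sequences formed by every second side of each face cell. In
particular, $Y_\G$ is stable under composition with orientation-preserving homeomorphisms
of the circle.
\item[(F2)] \cite[proof of Theorem~23]{BCdT}. We have $X_\G\subset Y_\G$.
\item[(F3)] \cite[Proposition~19 and Remark~20]{BCdT}. Let a disc be bounded by a simple
closed curve made of segments of train-tracks. Suppose that at each of its corners, the
disc occupies a single quadrant, and that this is a vertex quadrant. Then, for every
$\alpha\in Y_\G$, the rhombus angles at these corners add up to $2\pi$.
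\end{itemize}

Given $\alpha\in Y_\G$, write $z_t=e^{i\alpha(t)}$. The immersion places each cell $x$ at a
point $\Phi(x)\in\CC$, defined up to a global translation by
\begin{equation}\label{eq:Phi}
\Phi(x)-\Phi(y)=\sum_{t\in\T}\bigl(r_t(x)-r_t(y)\bigr)z_t .
\end{equation}
The \emph{tile} of a vertex $v$ is the convex hull of the points $\Phi(f)$ for the faces
$f$ adjacent to $v$. By~\eqref{eq:flat}, these points are distinct and occur in
counterclockwise order on the unit circle centred at $\Phi(v)$. The tile of a $2$-valent
vertex is a segment. Only finitely many such vertices can follow one another, because faces
are bounded.

Glue the tiles as prescribed by $\G^*$. The result is a surface $S_\alpha$, whose vertices
are the faces of $\G$, together with a map $S_\alpha\to\CC$. The angle of a tile between
the sides dual to $e$ and $e'$ is $\pi-(\theta_e+\theta_{e'})/2$. By~\eqref{eq:flat}, these
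angles add up to $2\pi$ around each vertex of $S_\alpha$, so the map is a local
homeomorphism.

\begin{defi}
The minimal immersion $\alpha$ is \emph{embedded} if $S_\alpha\to\CC$ is injective.
\end{defi}

\subsection{Statement of the main result}\label{sub:statement}

Recall that $s$ and $t$ are linked if there are chains from $s$ to $t$ and from $t$ to $s$.
For instance, intersecting train-tracks are linked.

\begin{thm}\label{thm:space}
Let $\G$ be a minimal graph.
\begin{enumerate}
\item Two train-tracks are linked if and only if they have distinct angles in every minimal
immersion. Parallel train-tracks are never linked.
\item An angle map belongs to $Y_\G$ if and only if it gives distinct angles to linked
train-tracks and preserves the cyclic order of every pairwise linked triple.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:space}}\label{sub:proof}

The first step is to replace cyclic conditions by linear inequalities. A \emph{cut} is a
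linear order $<$ on $\T$ that induces its cyclic order. Given a cut, a function
$\ta\colon\T\to\RR$ is \emph{adapted} to a pair $s<t$ if
\[
\ta(s)<\ta(t)<\ta(s)+2\pi .
\]
It is \emph{admissible} if it is adapted to all intersecting pairs. Any other cut is
obtained by moving an initial segment to the end. Adding $2\pi$ to $\ta$ on that segment
changes neither its reduction modulo $2\pi$ nor the pairs to which it is adapted. We may
therefore choose the cut freely.

A \emph{reference function} is a strictly increasing function $\rho\colon\T\to(0,1)$ whose
values are linearly independent over $\mathbb{Q}$. Since $\T$ is countable, one can be
built by choosing its values one at a time. Its reduction modulo $2\pi$ lies in $X_\G$,
hence in $Y_\G$ by~(F2).

\begin{lem}\label{lem:lift}
An angle map belongs to $Y_\G$ if and only if it has an admissible lift to $\RR$.
\end{lem}

\begin{proof}
For $\beta\colon\T\to\RR$, set
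\[
\vartheta_e(\beta)=\beta(t_2(e))-\beta(t_1(e))+2\pi\,\mathbf{1}_{t_2(e)<t_1(e)} .
\]
Then $\beta$ is admissible if and only if all these numbers lie in $(0,2\pi)$, in which
case they are the rhombus angles of $\beta$ modulo $2\pi$. The sum of $\vartheta_e(\beta)$
over the corners of a cell does not depend on $\beta$, since the values of $\beta$
telescope. Comparing with a reference function, we see that $(\vartheta_e(\beta))_e$
satisfies~\eqref{eq:flat} for every $\beta$. So an admissible function defines an element
of $Y_\G$.

Conversely, let $\beta$ be any lift of $\alpha\in Y_\G$. The numbers
$\eta_e=\theta_e-\vartheta_e(\beta)$ belong to $2\pi\ZZ$ and add up to $0$ around each
cell. Consider the plane graph whose vertices are the sides of the cells, with one edge in
each quadrant of each crossing $e$. Orient this edge from the side on $t_1(e)$ to the side
on $t_2(e)$, and give it the weight $\eta_e$. This graph has one face around each crossing,
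whose four edges alternate in direction, and one face inside each cell, whose edges are
coherently oriented. The weights have zero circulation around both kinds of faces.

The weights are thus the increments of a function $n$ on the sides, with values in
$2\pi\ZZ$. Two consecutive sides along a train-track receive the same value, so $n$ is a
function on $\T$. Then $\vartheta_e(\beta+n)=\theta_e$ for all $e$, and $\beta+n$ is an
admissible lift.
\end{proof}

\begin{lem}\label{lem:link}
Let $s\neq t$, and use the cut whose least element is $s$.
\begin{enumerate}
\item If $s$ and $t$ are linked, then every admissible function is adapted to this pair.
\item If there is no chain from $s$ to $t$, then there is a set $U\subset\T$ with $s\in U$
and $t\notin U$ such that $\rho+\lambda\mathbf{1}_U$ is admissible for every reference
function $\rho$ and all $\lambda\in[0,2]$.
\end{enumerate}
\end{lem}

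\begin{proof}
An admissible function $\ta$ increases along a chain from $s$ to $t$, so $\ta(s)<\ta(t)$.
If $u$ is the penultimate term of a chain from $t$ to $s$, then
$\ta(t)\le\ta(u)<\ta(s)+2\pi$. This proves the first point.

For the second, let $U$ consist of $s$ and the endpoints of all chains from $s$. If $u<u'$
intersect and $u\in U$, then $u'\in U$. So $\rho+\lambda\mathbf{1}_U$ increases strictly
from $u$ to $u'$ for every intersecting pair $u<u'$. Its values lie in $(0,3)$, so it is
admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
By Lemmas~\ref{lem:lift} and~\ref{lem:link}, every $\alpha\in Y_\G$ has a lift adapted to
all linked pairs. Hence it gives distinct angles to linked train-tracks. For a pairwise
linked triple $s<t<u$, the lift satisfies $\ta(s)<\ta(t)<\ta(u)<\ta(s)+2\pi$, so the cyclic
order is preserved. If $s$ and $t$ are not linked, say with no chain from $s$ to $t$, then
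Lemma~\ref{lem:link} with $\lambda=\rho(t)-\rho(s)$ gives a minimal immersion in which they
have the same angle.

Next, let $s$ and $t$ be parallel with $L(t)\subset L(s)$, and suppose that
$s=u_0,\dots,u_k=t$ is a chain. We claim that $t\cup L(t)\subset L(u_i)$ for all $i$, which
is absurd for $i=k$. This holds for $i=0$. If it holds for some $i<k$, then $u_i$ misses
$t$, so $u_{i+1}\neq t$ and $[u_i,u_{i+1},t]$. As $u_{i+1}$ meets $u_i$, the first
alternative of Lemma~\ref{lem:strip} fails, and the second is the claim for $i+1$. Hence
$s$ and $t$ are not linked.

It remains to prove the ``if'' part of the second point. We first show that distinct
train-tracks occurring in one of the cyclic sequences of~(F1) are linked. By the first
point, it is enough to see that they have distinct angles in every minimal immersion. For a
vertex, this is part of~(F1). For a face, two consecutive terms are separated by a side
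shared with a vertex cell $v$, with corners $e$ and $e'$. From one term to the next, the
angle increases by $2\pi-\theta_e-\theta_{e'}$ modulo $2\pi$. By~\eqref{eq:flat}, these
increments are non-negative and add up to $2\pi$. An increment vanishes only if $v$ is
$2$-valent, and then the two terms lie on the same train-track. So terms with equal angles
lie on the same train-track, as required.

Now suppose that $\alpha$ satisfies the conditions of the second point. On each sequence
of~(F1), it agrees with a reference function up to an orientation-preserving homeomorphism
of the circle. Therefore $\alpha\in Y_\G$ by~(F1).
\end{proof}

\subsection{Proper graphs}\label{sub:proper}

Let $\delta(f,f')$ be the number of train-tracks separating the faces $f$ and $f'$. Thus
$\G$ is proper when all balls of the pseudo-metric $\delta$ are finite.

\begin{prop}\label{prop:proper}
In a proper minimal graph, any two non-parallel train-tracks are linked.
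\end{prop}

\begin{proof}
We only need to treat disjoint anti-parallel train-tracks $s$ and $t$. Assume that each
lies on the left of the other; in the other case, exchange left and right, and white and
black, in what follows. In the strip $L(s)\cap L(t)$, draw an arc $\gamma$ from a face cell
$f_0$ with a side on $s$ to a cell with a side on $t$. Let $N$ be the number of
train-tracks that meet $\gamma$, and set
\[
I=\{u\in\T:\gamma\subset L(u)\}.
\]
Then $s,t\in I$. Remove the train-tracks of $I$ from the plane, and let $\Omega$ be the
component containing~$\gamma$. It lies on the left of every element of $I$, and its
boundary contains segments of $s$ and of $t$.

We claim that $\Omega$ is bounded. Let $f\subset\Omega$ be a face cell. A train-track with
$f_0$ on its left and $f$ on its right is not in $I$, so it meets $\gamma$. There are at
most $N$ of these, and~\eqref{eq:balance} gives $\delta(f_0,f)\le 2N$. By properness,
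$\Omega$ contains finitely many face cells. Each vertex cell of $\Omega$ is adjacent to one
of them, and the claim follows.

The set $\Omega$ lies on only one side of each segment of its boundary. At a crossing of
two elements of $I$ on this boundary, it occupies only the white quadrant. So
$\partial\Omega$ is a union of disjoint simple closed curves. There is just one: a
train-track of $I$ running along an inner boundary curve could not leave the disc bounded
by that curve, since it avoids $\Omega$. Thus~(F3) applies to $\Omega$.

Let $\alpha\in Y_\G$, and go counterclockwise around $\partial\Omega$. At each corner $e$,
the angle of the current train-track increases by $\theta_e>0$, and these increments add up
to $2\pi$. So different sides of $\Omega$ have different angles, and
$\alpha(s)\neq\alpha(t)$. By Theorem~\ref{thm:space}, $s$ and $t$ are linked.
\end{proof}

\begin{lem}\label{lem:classes}
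A minimal graph is proper in each of the following cases:
\begin{enumerate}
\item any two train-tracks cross at most once, which by~\cite[Theorem~3.1]{KS} means that
it has an isoradial embedding;
\item it is $\ZZ^2$-periodic;
\item for some minimal immersion, each bounded set contains $\Phi(f)$ for only finitely
many faces $f$;
\item some minimal immersion satisfies $\inf_e\theta_e>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, take a generic path from $f_0$ to $f$ with as few intersections with
train-tracks as possible. Suppose that it crosses some $t$ at $y$, and next crosses $t$ at
$y'$. Every train-track meeting $t$ between $y$ and $y'$ separates these two points, so the
path crosses it between them. Running alongside $t$ instead would then save at least two
intersections. Hence the path crosses each train-track at most once, and $\delta$ is the
distance in the locally finite adjacency graph of the cells.

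In the second case, let $[t]\in\ZZ^2$ be the homology class of the projection of $t$ to the
torus. For $n\in\ZZ^2$, a path from $f$ to $f+n$ has total algebraic intersection
$\pm\det([t],n)$ with the translates of $t$, so $\delta(f,f+n)\ge|\det([t],n)|$. The
classes $[t]$ span $\RR^2$, see~\cite[proof of Corollary~29]{BCdT}, and there are finitely
many orbits of faces. Properness follows.

The third case follows from $|\Phi(f)-\Phi(f_0)|\le\delta(f_0,f)$, see~\eqref{eq:Phi}.

In the fourth case, the two-dimensional tiles belong, up to translation, to a compact
family of strictly convex polygons with a bounded number of sides. So $S_\alpha$ is
bi-Lipschitz to a locally finite complex of regular polygons of side $1$, and is complete.
The local isometry $S_\alpha\to\CC$ is then a covering, hence a homeomorphism, and we are
in the third case.
\end{proof}

\section{Embedded minimal immersions}\label{sec:emb}

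We now relate the order of the angles to overlaps between tiles.

\subsection{A sufficient condition}

\begin{thm}\label{thm:emb}
Let $\G$ be a minimal graph. If an angle map $\alpha$ has a lift adapted to all
non-parallel pairs, then it is an embedded minimal immersion.
\end{thm}

A reference function is adapted to all pairs. So this result, together with
Theorem~\ref{thm:space}, proves Theorem~\ref{thm:1}.

\begin{proof}
By Lemma~\ref{lem:lift}, $\alpha\in Y_\G$. Suppose that the local homeomorphism
$S_\alpha\to\CC$ is not injective. Then two small disjoint open sets have the same image.
So we can find $x$ and $y$ with the same image, lying in the interiors of the tiles of two
distinct vertices $v$ and $v'$ of degree at least $3$.

Write $x$ as a convex combination, with positive coefficients, of the vertices $f$ of its
tile. Let $r_t(x)$ be the same combination of the numbers $r_t(f)$. Then $r_t(x)\in(0,1)$
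if $t\in\T(v)$, and $r_t(x)=r_t(v)$ otherwise. Define $r_t(y)$ in the same way, and set
$\mu_t=r_t(x)-r_t(y)$. This family has finite support, and~\eqref{eq:balance}
and~\eqref{eq:Phi} give
\begin{equation}\label{eq:mu}
\sum_t\mu_t=0,\qquad\sum_t\mu_tz_t=0 .
\end{equation}

We first check that $\mu\neq0$. Otherwise $\T(v)=\T(v')$. This set has at least three
elements, so two of them pass along the cells $v$ and $v'$ in the same order. Pinching
these two at $v$ and then at $v'$ violates~\eqref{eq:M}, contrary to Lemma~\ref{lem:pinch}.
Hence $A=\{t:\mu_t>0\}$ and $B=\{t:\mu_t<0\}$ are both non-empty.

Let $A'\subset A$ and $B'\subset B$ have at most two elements each. We look for a point $p$
on the right of the elements of $A'$ and on the left of those of $B'$. Since $r_a(x)>0$ for
$a\in A'$ and $r_b(x)<1$ for $b\in B'$, the cell $v$ is on the required side of those that
are not in $\T(v)$. The set $Q$ of elements of $A'\cup B'$ for which $v$ is on the wrong
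side is thus $A'\cap\T(v)$ if $v$ is white, and $B'\cap\T(v)$ if $v$ is black.
\begin{itemize}
\item If $Q=\emptyset$, take $p$ in the cell $v$.
\item If $|Q|=1$, take $p$ in the face cell across the corresponding side of $v$.
\item If $|Q|=2$, pinch the two elements of $Q$ at $v$ and take $p$ in the cell of the new
$2$-valent vertex.
\end{itemize}
Working at $v'$, we find in the same way a point $q$ on the left of the elements of $A'$
and on the right of those of $B'$. After these moves, the graph is still minimal by
Lemma~\ref{lem:pinch}, and the cyclic order on $\T$ has not changed.

If $A'=\{a\}$ and $B'=\{b\}$, no pinching is needed, and~\eqref{eq:nonpar} shows that $a$
and $b$ are non-parallel. If $|A'|=|B'|=2$, Proposition~\ref{prop:sep} shows that $A'$ and
$B'$ do not interlace. So we can choose a cut in which $A$ precedes $B$, and the lift is
adapted to every pair in $A\times B$:
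\[
\max_A\ta<\min_B\ta\le\max_B\ta<\min_A\ta+2\pi .
\]
The points $z_a$ and $z_b$ therefore lie in two disjoint closed arcs of the unit circle.
Some affine function $\varphi\colon\CC\to\RR$ is positive on the first arc and negative on
the second. Then $\sum_t\mu_t\varphi(z_t)>0$, which contradicts~\eqref{eq:mu}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

If (a) holds, then non-parallel train-tracks have distinct angles in every minimal
immersion, so (c) holds by Theorem~\ref{thm:space}. If (c) holds, then being linked and
being non-parallel are the same relation, and Theorem~\ref{thm:space} gives (a). In that
case, Lemmas~\ref{lem:lift} and~\ref{lem:link} also show that every minimal immersion
satisfies the hypothesis of Theorem~\ref{thm:emb}, which gives (b).

We now assume that (c) fails, and construct a minimal immersion that is not embedded. Let
$s$ and $t$ be non-parallel, with no chain from $s$ to $t$. By~\eqref{eq:nonpar}, there are
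faces $f\subset R(s)\cap L(t)$ and $f'\subset L(s)\cap R(t)$. Let $A$ and $B$ be the sets
of Proposition~\ref{prop:sep} for $p\in f$ and $q\in f'$. Then $s\in A$ and $t\in B$, and
by~\eqref{eq:balance} both sets have the same size $k$. By~\eqref{eq:Phi}, it suffices to
find a minimal immersion for which
\begin{equation}\label{eq:collide}
\Phi(f)-\Phi(f')=\sum_{a\in A}z_a-\sum_{b\in B}z_b
\end{equation}
vanishes.

Consider the minimal immersions $\alpha_\lambda=\rho+\lambda\mathbf{1}_U$ given by
Lemma~\ref{lem:link}. As the values of $\rho$ are linearly independent over $\mathbb{Q}$,
at most one pair of train-tracks has equal angles for each $\lambda$. The angles of $s$ and
$t$ agree at $\lambda=\rho(t)-\rho(s)$. So there is a first value $\lambda_0\in(0,1)$ at
which an element of $A$ and an element of $B$ have the same angle. If $k=1$,
then~\eqref{eq:collide} vanishes for $\alpha_{\lambda_0}$.

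Let $k\ge2$. Reading the angles of $A\cup B$ counterclockwise gives a cyclic word in the
letters $A$ and $B$. At $\lambda=0$ it is $A^kB^k$, by Proposition~\ref{prop:sep}, and it
does not change before $\lambda_0$. For $\lambda$ slightly larger than $\lambda_0$, these
$2k$ angles are distinct, and one $A$ has been exchanged with an adjacent $B$. Up to
exchanging the names of the two sets, the word is then $A^{k-1}BAB^{k-1}$.

Choose $0<\varepsilon_1<\dots<\varepsilon_{k-1}<\pi/2$ with $\sum_j\sin\varepsilon_j<1$,
and let $\omega\in(0,\pi/2)$ satisfy $\sin\omega=\sum_j\sin\varepsilon_j$. An
orientation-preserving homeomorphism $h$ of the circle sends the $2k$ angles, in the order
of the word, to
\[
\varepsilon_1,\dots,\varepsilon_{k-1},\quad\pi-\omega,\quad\pi+\omega,\quad
-\varepsilon_{k-1},\dots,-\varepsilon_1 .
\]
By~(F1), $h\circ\alpha_\lambda$ is a minimal immersion. For this immersion,
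\eqref{eq:collide} equals $2i\sum_j\sin\varepsilon_j-2i\sin\omega=0$. So (b) fails.

The statements on proper graphs follow from Proposition~\ref{prop:proper} and
Lemma~\ref{lem:classes}.\hfill$\square$

\subsection{A minimal graph with $X_\G\neq Y_\G$}

We end with the proof of Theorem~\ref{thm:3}. The graph consists of three halves of the
hexagonal lattice, separated by a thin region with three ends. Inside this region we use
the standard bipartite graph of a triangulated polygon, as in~\cite{Scott,OPS}.

\medskip
\textbf{The graph.}
Divide a circle into three open arcs, indexed clockwise by $k\in\ZZ/3\ZZ$. On arc $k$,
place points $p^k_n$, $n\in\ZZ$, in clockwise order and accumulating at both ends. Consider
the triangles
\[
p^0_0\,p^1_0\,p^2_0,\qquad p^k_n\,p^k_{n+1}\,p^{k+1}_{-n},\qquad
p^k_{n+1}\,p^{k+1}_{-n}\,p^{k+1}_{-n-1}\qquad(k\in\ZZ/3\ZZ,\ n\ge0).
\]
They triangulate a closed disc with three boundary points removed. Its boundary consists of
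the three polygonal lines $(p^k_n)_{n\in\ZZ}$. Every inner edge joins points with different
indices $k$, and every point lies in three or four triangles. Along line $k$, glue a copy
$H^k$ of the closed upper half-plane, with $p^k_n=(2n,0)$. The result is an oriented plane.

In each $H^k$, and for all integers $i\le j$, place a black vertex
$b_{i,j}=(i+j,\,3(j-i))$ and a white vertex $w_{i,j}=b_{i,j}+(0,2)$. Note that
$b_{n,n}=p^k_n$. Join $w_{i,j}$ to $b_{i,j}$, $b_{i,j+1}$ and $b_{i-1,j}$. Finally, place a
white vertex in each triangle and join it to the three corners. The sides of the triangles
are not edges. The resulting graph $\G$ has a quadrilateral face around each inner edge of
the triangulation, and its other faces are hexagons. The vertices $p^k_n$ have degree $4$
or $5$, and all others have degree $3$.

\medskip
\textbf{Its train-tracks.}
A train-track follows a path of $\G$ that turns maximally left at black vertices and
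maximally right at white ones. There are two families.
\begin{itemize}
\item For $m\ge0$, the train-track $t^k_m$ runs westwards in $H^k$, along the non-vertical
edges at the vertices $w_{i,j}$ with $j-i=m$.
\item For $p=p^k_n$, the train-track $s(p)=s^k_n$ arrives from the north-west of $H^k$
through the vertices $w_{i,n-1}$ and $b_{i,n-1}$, $i\le n-1$, and reaches $p^k_{n-1}$. It
then goes counterclockwise around $p$, visiting alternately the centres of the triangles at
$p$ and the neighbours of $p$ in the triangulation, until it reaches $p^k_{n+1}$. It leaves
to the north-east through the vertices $b_{n+1,j}$ and $w_{n+1,j}$, $j\ge n+1$.
\end{itemize}
The following table lists the two train-tracks on each edge.
\[
\begin{array}{c|c}
\text{edge}&\text{train-tracks}\\\hline
w_{i,j}\,b_{i,j}\ \text{ in }H^k& s^k_{i-1},\ s^k_{j+1}\\[2pt]
w_{i,j}\,b_{i,j+1}\ \text{ in }H^k& s^k_{i-1},\ t^k_{j-i}\\[2pt]
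w_{i,j}\,b_{i-1,j}\ \text{ in }H^k& s^k_{j+1},\ t^k_{j-i}\\[2pt]
\text{from the centre of }pqr\text{ to }r& s(p),\ s(q)
\end{array}
\]
It shows that there are no other train-tracks and no self-intersections, and that the
intersecting pairs are the following.
\begin{itemize}
\item For $n\neq n'$, the train-tracks $s^k_n$ and $s^k_{n'}$ cross once. This happens in a
triangle if $|n-n'|=1$, and in $H^k$ otherwise.
\item The train-tracks $s^k_n$ and $t^k_m$ cross twice. The former meets the western
crossing first, and the latter meets the eastern one first.
\item If $pq$ is an inner edge of the triangulation, then $s(p)$ and $s(q)$ cross once in
each of the two adjacent triangles. They turn counterclockwise around $p$ and $q$
respectively, so they visit these triangles in opposite orders.
\end{itemize}
Hence $\G$ is minimal, and any two train-tracks cross at most twice.

\medskip
\textbf{Its minimal immersions.}
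The train-tracks with a given index $k$ leave through $H^k$, so they form an arc of $\T$.
Within this arc, all the $s^k_n$ precede all the $t^k_m$. Choose a cut between two of the
three arcs. Let $\ta$ agree with a reference function on all the $s^k_n$, and give it
\emph{arbitrary} values in $[1,2]$ on the $t^k_m$. The only train-tracks that meet $t^k_m$
are the $s^k_n$, and they precede it. So $\ta$ is admissible, and defines a minimal
immersion by Lemma~\ref{lem:lift}.

The right side of $t^k_0$ is contained in $H^k$, so $t^0_0$, $t^1_0$ and $t^2_0$ are
pairwise anti-parallel. The global cyclic order is thus defined on this triple, and yet the
three angles can be placed in either cyclic order. Therefore $X_\G\neq Y_\G$, and by
Theorem~\ref{thm:2} some minimal immersion is not embedded. Finally, choose $\ta$
injective, with this triple in the wrong order, and pull back the cyclic order of the
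circle. By~(F1), we obtain a cyclic order on $\T$ that induces the local cyclic orders at
all vertices and faces, but contradicts the global one. This proves
Theorem~\ref{thm:3}.\hfill$\square$

\end{document}
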